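\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\RR}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Quadratic equations for smooth toric varieties\\ defined by unimodular systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove B\o gvad's conjecture, in every dimension, for smooth lattice polytopes
whose edge directions form a unimodular system: the toric ideal of such a polytope
is generated by quadrics. This covers all ample line bundles on the toric varieties
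of simple generalized permutohedra. It also proves the quadratic form of the
conjecture of White and Herzog--Hibi for all polymatroids with a simple base polytope.
If no two-dimensional face is a triangle, we show that the toric ring is Koszul.
The latter result holds for smooth polytopes with unimodular facet normals as well.
\end{abstract}

\section{Introduction}

This article concerns the graded algebra $R=R(P)$ spanned by the lattice points in the
dilates of a lattice polytope $P$. It is the section ring of an ample line bundle on a
projective toric variety. Two long-standing problems deal with the case where this variety
is smooth. Oda asked whether $R$ is then generated in degree one. B\o gvad's conjecture
asserts that, when it is, the relations among the generators are generated by quadrics.
A stronger form of the question asks whether $R$ is Koszul; see \cite[Ch.~13]{St} and
\cite{Br}. Oda's question was answered only recently even in dimension three
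(see \cite{CL}).

There is a large class in which generation in degree one is known. It consists of the
polytopes whose edge directions form a unimodular system, studied by Danilov and
Koshevoy \cite{DK} and by Howard \cite{Ho}. Its main members are the integral generalized
permutohedra, that is, the translates of base polytopes of discrete polymatroids. For these,
quadratic generation is predicted even without smoothness, by White \cite{Wh} for matroids
and by Herzog and Hibi \cite{HH} for polymatroids.

The closest earlier results on the relations restrict the polytope in other ways. Conca
\cite{Co} proved that $R$ is Koszul for Minkowski sums of coordinate simplices. Laso\'n and
Micha\l ek \cite{LM} proved White's conjecture for strongly base orderable matroids. Payne
\cite{Pa} proved the Koszul property when the facet normals, rather than the edges, lie in
a classical root system. Domokos and Jo\'o \cite{DJ} proved B\o gvad's conjecture for flow
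polytopes of dimension at most four. One cannot hope to treat all generalized permutohedra by
quadratic Gr\"obner bases in the given variables, since these need not exist \cite{BC,DF}.

Our main result is Theorem~\ref{thm_quad}, which proves B\o gvad's conjecture for all smooth
polytopes with unimodular edge directions. More generally, it shows that every polytope $Q$
with edges in the same unimodular system defines a linearly presented $R$-module. Our second
result, Theorem~\ref{thm_koszul}, gives the Koszul property when $P$ has no triangular face.
We do not settle B\o gvad's conjecture for arbitrary smooth polytopes, nor White's conjecture
for singular ones.

The proofs use linear quotients in the sense of Herzog and Takayama \cite{HT}, who treated
polymatroidal ideals, and an induction modeled on the Koszul filtrations of Conca, Trung and
Valla \cite{CTV}. The main new step is to find directions $d$ which generate the colon ideals
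and can be adjoined to the edge directions of a \emph{face} of $P$ without destroying
unimodularity. Smoothness then controls the intersection of that face with its translate by $d$.

The plan is as follows. Section~2 contains the definitions and a filtration of the modules in
question. In section~3 we intersect a smooth polytope with its translates. Section~4 is devoted
to quadratic generation, and section~5 to the Koszul property. We close with examples in
section~6.

\section{Unimodular systems and the algebra $R(P)$}

We fix a field $\K$ and a lattice $M$ of rank $n$ with dual lattice $N$. For a polytope $F$ in
$M_\R$ we write $\lin F$ for the linear space parallel to its affine span. A lattice polytope is
\emph{smooth} if the primitive edge directions at each vertex are part of a basis of $M$. Faces of
smooth polytopes are smooth.

\begin{definition}
A finite set $\RR=-\RR$ in $M\setminus\{0\}$ is a \emph{unimodular system} if each of its linearly
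independent subsets is part of a basis of $M$. An \emph{$\RR$-subspace} is a subspace of $M_\R$
spanned by elements of $\RR$. An \emph{$\RR$-polytope} is a lattice polytope each of whose edges is
parallel to an element of $\RR$.

A lattice polytope is \emph{edge-unimodular} if it is an $\RR$-polytope for some unimodular system
$\RR$. An $n$-dimensional lattice polytope is \emph{facet-unimodular} if its primitive facet normals
lie in a unimodular system in $N$.
\end{definition}

Thus any $n$ elements of $\RR$ have determinant $0$ or $\pm1$. If $F$ is a face of an
$\RR$-polytope, then $\lin F$ is an $\RR$-subspace. A simple $\RR$-polytope is automatically smooth.

\begin{lemma}\label{lem_sub}
Let $\RR$ be a unimodular system, and let $U,W$ be $\RR$-subspaces.
\begin{itemize}
\item[(a)] $(U+W)\cap M=(U\cap M)+(W\cap M)$.
\item[(b)] If $U\cap W$ is a line with primitive generator $d$, then $(\RR\cap W)\cup\{\pm d\}$ is a
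unimodular system in the lattice $W\cap M$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose a basis of $U+W$ inside $(\RR\cap U)\cup(\RR\cap W)$. By unimodularity it generates
$(U+W)\cap M$.

(b) Let $S\subseteq\RR\cap W$ be such that $S\cup\{d\}$ is linearly independent. The span of $S$ meets
$U$ inside $U\cap W=\R d$, hence only in $0$. If $T\subseteq\RR$ is a basis of $U$, then $S\cup T$ is
therefore linearly independent, and $\Z S\oplus(U\cap M)$ is a direct summand of $M$. Since $d$ is
primitive in $U\cap M$, the group $\Z S\oplus\Z d$ is a direct summand of $M$, and so of $W\cap M$.
\end{proof}

The next lemma is known \cite{DK,Ho}. We include its short proof.

\begin{lemma}\label{lem_int}
Let $Q,Q'$ be $\RR$-polytopes and $x\in M$. Then $\Pi=Q\cap(x-Q')$ is empty or a lattice polytope. In
particular,
\[
(Q+Q')\cap M=(Q\cap M)+(Q'\cap M).
\]
\end{lemma}

\begin{proof}
For $y\in\Pi$, let $F$ and $G$ be the faces of $Q$ and $Q'$ which contain $y$ and $x-y$ in their
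relative interiors. If $\Phi$ is the face of $\Pi$ which contains $y$ in its relative interior, then
\begin{equation}\label{eq_lin}
\lin\Phi=\lin F\cap\lin G .
\end{equation}
Suppose that $y$ is a vertex, and choose vertices $p\in F$ and $q\in G$. Then
$x-p-q=(y-p)+(x-y-q)$ is a lattice vector in the direct sum $\lin F\oplus\lin G$. By
Lemma~\ref{lem_sub}(a) both summands lie in $M$, so $y\in M$.
\end{proof}

From now on $P$ is an $n$-dimensional lattice polytope. This is no restriction for the study of
$R(P)$, since we may translate $P$ and replace $M$ by $M\cap\lin P$.

\begin{definition}
For a lattice polytope $Q$, let $\Gamma(Q)$ be the $\K$-vector space with basis
\[
[y,j],\qquad j\geq0,\quad y\in(Q+jP)\cap M,
\]
graded by $j$. The rule $[y,j]\cdot[y',j']=[y+y',j+j']$ makes $R=R(P):=\Gamma(\{0\})$ an algebra and
$\Gamma(Q)$ an $R$-module. We call $Q$ \emph{compatible} with $P$ if $Q\cap(x-jP)$ is empty or a
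lattice polytope for all $x\in M$ and $j\geq0$.
\end{definition}

If $Q$ is compatible with $P$, then $\Gamma(Q)$ is generated in degree zero. The maximal homogeneous
ideal of $R$ is
\begin{equation}\label{eq_m}
\mm\cong\Gamma(P)(-1).
\end{equation}
Hence $R$ is generated in degree one if $P$ is compatible with itself. In that case the kernel of the
surjection $\K[x_a: a\in P\cap M]\to R$ is the \emph{toric ideal} of $P$. By Lemma~\ref{lem_int}, any two
$\RR$-polytopes are compatible.

Fix a linear function $c:M_\R\to\R$ which is injective on $M$. For $a\in Q\cap M$, let $J_a\subseteq R$ be
the span of those $[y,j]$ for which there is a vector $d\in M_\R$ with
\begin{equation}\label{eq_J}
c(d)<0,\qquad a+d\in Q,\qquad y-d\in jP .
\end{equation}
This is an ideal contained in $\mm$.

\begin{lemma}\label{lem_filt}
If $Q$ is compatible with $P$, then $\Gamma(Q)$ has a filtration by graded submodules whose successive
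quotients are the modules $R/J_a$, $a\in Q\cap M$.
\end{lemma}

\begin{proof}
Adjoin the generators $[a,0]$ in the order of increasing $c(a)$. The product $[y,j]\cdot[a,0]$ lies in the
submodule spanned by the earlier generators if and only if $Q\cap(a+y-jP)$ contains a lattice point at which
$c$ is smaller than $c(a)$. As this is a lattice polytope, it suffices that it contains any such point $a+d$.
This is condition~(\ref{eq_J}).
\end{proof}

\section{Moving the facets of a smooth polytope}

Let $P$ be smooth, and write it as $\{y:\la u_\rho,y\ra+b_\rho\geq0\}$, where $\rho$ runs over the facets and
the $u_\rho\in N$ are primitive. For integers $j\geq0$ and $z=(z_\rho)$ put
\[
P(j,z)=\{\,y\in M_\R:\ \la u_\rho,y\ra+jb_\rho\geq z_\rho\ \text{ for all }\rho\,\}.
\]

We need coordinates along an edge $e$ of $P$. Let its vertices be $v$ and $v'=v+\ell_e\eps_0$, with $\eps_0$
primitive and $\ell_e\geq1$. Let $\eps_0,\dots,\eps_{n-1}$ be the primitive edge directions at $v$. The dual
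basis $u_0,\dots,u_{n-1}$ consists of the normals of the facets through $v$. The facets through $v'$ have normals
$u_0',u_1,\dots,u_{n-1}$, and the primitive edge directions at $v'$ are
\[
-\eps_0\quad\text{and}\quad\eps_i'=\eps_i+a_i\eps_0\qquad(1\leq i\leq n-1)
\]
for some integers $a_i$. Evaluating on the $\eps_i$ gives the wall relation
\begin{equation}\label{eq_wall}
u_0+u_0'=\sum_{i=1}^{n-1}a_iu_i .
\end{equation}
We denote the corresponding entries of $z$ by $z_0,z_0',z_1,\dots,z_{n-1}$ and put
\[
\delta_e(z)=z_0+z_0'-\sum_{i=1}^{n-1}a_iz_i .
\]

Let $X$ be the toric variety of $P$, with invariant divisors $D_\rho$ and invariant curves $C_e$. Then $P(j,z)$ is
the polytope of the divisor $\sum(jb_\rho-z_\rho)D_\rho$, whose intersection number with $C_e$ is
$j\ell_e-\delta_e(z)$. We call the pair $(j,z)$ \emph{nef} if all these numbers are nonnegative.

\begin{lemma}\label{lem_nef}
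If $(i,z)$ is nef, then $P(i,z)$ is a lattice polytope, each of its edges is parallel to an edge of $P$, and
\[
P(j,z)=P(i,z)+(j-i)P\qquad\text{for all }j\geq i.
\]
\end{lemma}

\begin{proof}
For a vertex $v$ of $P$, let $v(j,z)$ be the lattice point at which the inequalities belonging to the facets through
$v$ are equalities. We use the standard fact that a divisor on $X$ which is nonnegative on all invariant curves is
basepoint free \cite[Thms.~6.1.7 and 6.3.12]{CLS}. For $j\geq i$ it says that $P(j,z)$ is the convex hull of the points
$v(j,z)$, and that each functional in the normal cone of $P$ at $v$ attains its minimum on $P(j,z)$ at $v(j,z)$.

Since $v(j,z)=v(i,z)+(j-i)v$, the two sides of the asserted equality have the same support function. The polytope
$P(i,z)+P=P(i+1,z)$ has the same normal fan as $P$. Every edge of a Minkowski summand is parallel to an edge of the sum,
which gives the claim on edges.
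\end{proof}

We can now state the geometric fact on which the main theorem rests.

\begin{proposition}\label{prop_shift}
Let $P$ be a smooth $\RR$-polytope and $d\in\RR$.
\begin{itemize}
\item[(a)] If $y\in jP\cap M$ and $y-td\in jP$ for some $t>0$, then $y-d\in jP$.
\item[(b)] $P_d=P\cap(P+d)$ is a lattice polytope whose edges are parallel to edges of $P$, and
\[
jP\cap(jP+d)=P_d+(j-1)P\qquad\text{for all }j\geq1 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Up to sign, $\la u_\rho,d\ra$ is the determinant of $d$ and the $n-1$ edge directions of the facet $\rho$ at one of
its vertices. Hence
\begin{equation}\label{eq_one}
\la u_\rho,d\ra\in\{0,1,-1\}.
\end{equation}
In (a), the integer $\la u_\rho,y\ra+jb_\rho$ is positive whenever $\la u_\rho,d\ra=1$. So $y-d$ satisfies all the
inequalities of $jP$.

For (b), put $z_\rho=\max(0,\la u_\rho,d\ra)$. Then $jP\cap(jP+d)=P(j,z)$. By Lemma~\ref{lem_nef} it suffices to show
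that $\delta_e(z)\leq\ell_e$ for every edge $e$.

In the coordinates along $e$, write $d_i=\la u_i,d\ra$ and $d_0'=\la u_0',d\ra$. The vectors
$\eps_i',\eps_1,\dots,\eps_{n-1}$ lie in $\RR$ and have determinant $\pm a_i$, so $|a_i|\leq1$. For
$I\subseteq\{1,\dots,n-1\}$, consider $d$ together with the $\eps_i'$ for $i\in I$ and the $\eps_i$ for
$i\in\{1,\dots,n-1\}\setminus I$. Computing the determinant of these $n$ elements of $\RR$, we get
\begin{equation}\label{eq_minor}
\Big|\,d_0-\sum_{i\in I}a_id_i\,\Big|\leq1 .
\end{equation}
Let $\alpha$ be the sum of the $a_i$ with $d_i=1$, and $\beta$ the sum of the $a_i$ with $d_i=-1$, where $i\geq1$.
By (\ref{eq_minor}) and (\ref{eq_wall}),
\[
|d_0-\alpha|\leq1,\qquad|d_0+\beta|\leq1,\qquad d_0+d_0'=\alpha-\beta .
\]
Therefore
\begin{align*}
\delta_e(z)&=\max(0,d_0)+\max(0,d_0')-\alpha\\
&=\max(-\alpha,\ d_0-\alpha,\ -d_0-\beta,\ -\beta).
\end{align*}
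The two middle terms are at most $1$, and the outer terms are at most $2$. It remains to exclude the case in which
$\ell_e=1$ and one of $\alpha,\beta$ equals $-2$.

In that case there are distinct $i,k\geq1$ with $a_i=a_k=-1$ and $d_i=d_k=\pm1$. Let $\Phi$ be the three-dimensional
face of $P$ spanned at $v$ by $\eps_0,\eps_i,\eps_k$. A point $v+t_0\eps_0+t_i\eps_i+t_k\eps_k$ of $\Phi$ has
$t_0,t_i,t_k\geq0$. By (\ref{eq_wall}), the inequality of the facet with normal $u_0'$ reads
\[
1-t_0-t_i-t_k\geq0 .
\]
On the other hand, $\Phi$ contains $v$, $v+\eps_0$, $v+\eps_i$ and $v+\eps_k$. So $\Phi$ is the tetrahedron with these
vertices, and $\eps_i-\eps_k\in\RR$. Now $d$, $\eps_i-\eps_k$ and the $\eps_h$ with $h\neq i,k$ are $n$ elements of $\RR$
with determinant $\pm(d_i+d_k)=\pm2$. This contradiction completes the proof.
\end{proof}

\section{Quadratic generation}

\begin{theorem}\label{thm_quad}
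Let $\RR$ be a unimodular system and $P$ a smooth $\RR$-polytope. Then $R(P)$ is generated in degree one, and the toric
ideal of $P$ is generated by quadrics. Moreover, for every $\RR$-polytope $Q$, smooth or not, the $R(P)$-module $\Gamma(Q)$
has generators in degree zero and relations in degree one.
\end{theorem}

\begin{proof}
The statements on generators follow from Lemma~\ref{lem_int}. We show that each ideal $J_a$, $a\in Q\cap M$, is generated
in degree one. Let $[y,j]\in J_a$, so that $j\geq1$.

\smallskip\noindent
{\bf Claim.} \emph{There are a face $G$ of $P$ and a primitive vector $d\in M\cap\lin G$ such that}
\begin{itemize}
\item[(i)] \emph{$c(d)<0$ and $y\in jG$;}
\item[(ii)] \emph{$a+td\in Q$ and $y-td\in jG$ for all small $t>0$;}
\item[(iii)] \emph{$(\RR\cap\lin G)\cup\{\pm d\}$ is a unimodular system in $M\cap\lin G$.}
\end{itemize}

\noindent
{\bf Proof of the claim.} By (\ref{eq_J}), the point $a$ does not minimize $c$ on the polytope $\Pi=Q\cap(a+y-jP)$.
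There are two cases.

\smallskip\noindent
{\bf Case 1.} \emph{The point $a$ is a vertex of $\Pi$.}
Some edge of $\Pi$ leaves $a$ in a primitive direction $d$ with $c(d)<0$. Let $F$ and $jG$ be the faces of $Q$ and $jP$
whose relative interiors contain $a+td$ and $y-td$ for small $t>0$. Then (i) and (ii) hold. By (\ref{eq_lin}) we have
$\lin F\cap\lin G=\R d$, and (iii) follows from Lemma~\ref{lem_sub}(b).

\smallskip\noindent
{\bf Case 2.} \emph{The point $a$ is not a vertex of $\Pi$.}
Let $F$ and $jG$ be the faces whose relative interiors contain $a$ and $y$. By (\ref{eq_lin}), $\lin F\cap\lin G\neq0$.
Choose a basis $r_1,\dots,r_s\in\RR$ of $\lin F$, and let $U_k$ be the span of $r_1,\dots,r_k$. The dimension of
$U_k\cap\lin G$ grows by at most one at each step, so this intersection is a line for some $k$. Let $d$ be its primitive
generator with $c(d)<0$. As $d\in\lin F\cap\lin G$, condition (ii) holds. Lemma~\ref{lem_sub}(b) again gives (iii). The
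claim is proved.

\smallskip
By (iii), Proposition~\ref{prop_shift} applies to the smooth polytope $G$, translated into $\lin G$, and to the vector
$d$. Part (a) and (ii) give $y-d\in jG$. Part (b) then gives
\[
y\in jG\cap(jG+d)=G_d+(j-1)G,
\]
where $G_d=G\cap(G+d)$ has its edges parallel to edges of $G$. Thus $G_d$ is an $\RR$-polytope. By Lemma~\ref{lem_int} we
can write $y=b+y'$ with lattice points $b\in G_d$ and $y'\in(j-1)G$. Both $b$ and $b-d$ lie in $P$. Hence for small $t>0$
the vector $td$ satisfies (\ref{eq_J}) for $[b,1]$. So $[b,1]\in J_a$, and $[y,j]=[b,1]\cdot[y',j-1]$.

We have shown that $\Tor_1^R(R/J_a,\K)$ is concentrated in degree one. By Lemma~\ref{lem_filt} the same is true of
$\Tor_1^R(\Gamma(Q),\K)$, which is the assertion on $\Gamma(Q)$.

Finally take $Q=P$. By (\ref{eq_m}), $\Tor_2^R(\K,\K)=\Tor_1^R(\mm,\K)$ is concentrated in degree two. For $j\geq3$, the
dimension of $\Tor_2^R(\K,\K)_j$ is the number of minimal generators of degree $j$ of the defining ideal of $R$. Hence
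there are no such generators.
\end{proof}

\section{The Koszul property}

The vector $d$ in the preceding proof is under control on one face of $P$ only. For higher syzygies we need control on all
of $P$, and we obtain it in the absence of triangles. For a set $Z$ of facets let $\mathbf 1_Z$ be its characteristic vector.
For $d\in M_\R$ put $Z(d)=\{\rho:\la u_\rho,d\ra>0\}$.

\begin{proposition}\label{prop_half}
Let $P$ be a smooth polytope none of whose two-dimensional faces is a triangle. Then $(1,\mathbf 1_{Z(d)})$ is nef for every
$d\in M_\R$, and $(2,\mathbf 1_Z)$ is nef for every set $Z$ of facets.
\end{proposition}

\begin{proof}
The cone of curves of $X$ is pointed and is generated by the curves $C_e$. So it suffices to consider edges $e$ for which $C_e$
spans an extremal ray. We first show that all $a_i\geq0$ for such an edge.

Let $S\subseteq X$ be the toric surface of the face spanned at $v$ by $\eps_0$ and $\eps_i$. By (\ref{eq_wall}), the
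self-intersection of $C_e$ on $S$ is $-a_i$. If $a_i<0$, then $C_e$ is big on $S$, so it lies in the interior of the cone of
curves of $S$. Each invariant curve of $S$ is the transversal intersection of $S$ with some $D_\rho$. Hence
$\mathrm{Pic}\,X\to\mathrm{Pic}\,S$ is onto, and $N_1(S)\to N_1(X)$ is injective. Extremality of $C_e$ now forces $S$ to have
Picard number one. Then the face is a triangle, contrary to the assumption.

Since all $a_i\geq0$, we have $\delta_e(\mathbf 1_Z)\leq2\leq2\ell_e$ for every $Z$. Suppose that
$\delta_e(\mathbf 1_{Z(d)})=2$. Then $u_0$ and $u_0'$ are positive on $d$, while $\la u_i,d\ra\leq0$ whenever $a_i>0$. This
contradicts (\ref{eq_wall}). So $\delta_e(\mathbf 1_{Z(d)})\leq1\leq\ell_e$.
\end{proof}

\begin{theorem}\label{thm_koszul}
Let $P$ be a smooth polytope which is edge-unimodular or facet-unimodular. If no two-dimensional face of $P$ is a triangle, then
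$R(P)$ is Koszul. Moreover, $\Gamma(Q)$ has a linear free resolution over $R(P)$ whenever $Q=P(i,z)$ for a nef pair $(i,z)$.
\end{theorem}

\begin{proof}
Call such polytopes $Q$ nef. They include $P$, and they are compatible with $P$. In the edge-unimodular case this follows from
Lemmas~\ref{lem_nef} and~\ref{lem_int}. In the facet-unimodular case, a vertex of $Q\cap(x-jP)$ is determined by the integer values
of $n$ linearly independent facet normals of $P$, and these form a basis of $N$.

For a graded $R$-module $E$, let $t_p(E)$ be the supremum of the degrees in which $\Tor_p^R(E,\K)$ is nonzero. We prove by induction
on $p$ that
\begin{equation}\label{eq_tp}
t_p(\Gamma(Q))\leq p\qquad\text{for all nef }Q.
\end{equation}
For $p=0$ this holds by compatibility. Let $p\geq1$. By the induction hypothesis and (\ref{eq_m}), we have $t_q(\K)\leq q$ for
$q\leq p$. By Lemma~\ref{lem_filt} it suffices to prove that $t_p(R/J_a)\leq p$ for all $a\in Q\cap M$.

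For a set $Z$ of facets, let $I_Z$ be the ideal of $R$ spanned by the $[y,j]$ with $y\in P(j,\mathbf 1_Z)$. For a lattice point $y$
of $jP$, we have $[y,j]\in I_{Z(d)}$ if and only if $y-td\in jP$ for small $t>0$. Consequently
\[
J_a=I_{Z_1}+\dots+I_{Z_s},
\]
where $Z_1,\dots,Z_s$ are the finitely many sets $Z(d)$ with $c(d)<0$ and $a+d\in Q$. For $T\subseteq\{1,\dots,s\}$ put
$Z_T=\bigcup_{k\in T}Z_k$, so that $I_{Z_T}=\bigcap_{k\in T}I_{Z_k}$. With the usual signs, the inclusions give a complex of Taylor type
\[
\cdots\longrightarrow\bigoplus_{|T|=2}I_{Z_T}\longrightarrow\bigoplus_{|T|=1}I_{Z_T}
\longrightarrow R\longrightarrow R/J_a\longrightarrow0 .
\]
It is exact, because in the multidegree of a monomial of $J_a$ it is the augmented chain complex of a simplex. Therefore
\begin{equation}\label{eq_taylor}
t_p(R/J_a)\leq\max\{\,t_{p-|T|}(I_{Z_T}):\ 1\leq|T|\leq p\,\}.
\end{equation}

Let $|T|=i$ with $1\leq i\leq p$. By Proposition~\ref{prop_half} the pair $(i,\mathbf 1_{Z_T})$ is nef; here we use its first
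assertion for $i=1$ and its second for $i\geq2$. Put $Q'=P(i,\mathbf 1_{Z_T})$. Lemma~\ref{lem_nef} identifies the part of $I_{Z_T}$ in
degrees at least $i$ with $\Gamma(Q')(-i)$. The quotient by this submodule has a finite filtration by copies of $\K$ in degrees less than
$i$. By the induction hypothesis,
\[
t_{p-i}(I_{Z_T})\leq\max\{\,t_{p-i}(\Gamma(Q'))+i,\ \ t_{p-i}(\K)+i-1\,\}\leq p .
\]
Together with (\ref{eq_taylor}) this proves (\ref{eq_tp}). Taking $Q=P$ and using (\ref{eq_m}), we see that $\K$ has a linear resolution
over $R$.
\end{proof}

Our argument does not decide whether $R(P)$ is Koszul for smooth edge-unimodular polytopes that have triangular faces.

\section{Examples}

\noindent
{\bf Polymatroids.}
The roots $e_i-e_k$ form a unimodular system in the lattice of integer vectors with coordinate sum zero. The base polytope of a discrete
polymatroid has its edges parallel to roots, and its lattice points are the bases. Theorem~\ref{thm_quad} therefore gives the following.

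\begin{corollary}
The toric ideal of a discrete polymatroid with a simple base polytope is generated by quadrics.
\end{corollary}

No representability is assumed here. For instance, add the standard permutohedron to a large multiple of the base polytope of the V\'amos
matroid. The sum is simple, and its rank function violates Ingleton's inequality.

\medskip\noindent
{\bf Nested set fans.}
Let $\mathcal G$ be a building set in the Boolean lattice on $\{1,\dots,m\}$ which contains the maximal element. Its nested sets define a
unimodular fan \cite{FY}. Taken modulo the line through $(1,\dots,1)$, it gives the normal fan of the Minkowski sum of the coordinate simplices
indexed by $\mathcal G$ \cite{FS,Po}. Every lattice polytope with this normal fan is a smooth generalized permutohedron.

\begin{corollary}
Every ample line bundle on the toric variety of this fan embeds it with an ideal generated by quadrics. If $\mathcal G$ consists of the connected
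subsets of a connected graph, then all these section rings are Koszul.
\end{corollary}

Indeed, the two-dimensional faces of graph associahedra are quadrilaterals, pentagons and hexagons, so Theorem~\ref{thm_koszul} applies.

\medskip\noindent
{\bf Flow polytopes.}
The coordinate functions form a unimodular system on the lattice of integer circulations of a directed graph. So flow polytopes are
facet-unimodular. By Theorem~\ref{thm_koszul}, a smooth flow polytope without triangular faces has a Koszul toric ring, whatever its dimension.

\medskip\noindent
{\bf A singular polytope.}
The assertion of Theorem~\ref{thm_quad} about the modules $\Gamma(Q)$ fails without smoothness. Consider the binary matroid of rank four on nine
elements given by the following vectors in $\mathbb F_2\times\mathbb F_2^3$: the set $W$ of the seven vectors $(1,w)$ with $w\neq0$, a second copy
$f$ of $(1,100)$, and $g=(0,100)$. Let $P$ be its base polytope, and put $d=e_f-e_g$ and $Q=[0,d]$. The module of relations between the two generators
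of $\Gamma(Q)$ is isomorphic to the ideal $J$ spanned by the $[y,j]$ with $y-d\in jP$.

We name the elements of $W$ by their second coordinates. Four distinct vectors $(1,w)$ are dependent exactly when the four $w$ sum to zero. The partitions
into bases
\[
\{010,001,110,f\}\cup\{100,101,011,111\},\qquad
\{100,010,001,g\}\cup\{110,101,011,111\}
\]
show that $[e_W+e_f,2]\in J$, where $e_W$ is the characteristic vector of $W$.

Suppose that this element were a multiple of an element of $J$ of degree one. Then there would be a set $I\subseteq W$ such that $I\cup\{f\}$,
$I\cup\{g\}$ and $W\setminus I$ are all bases. The hyperplane spanned by $I$ misses $f$ and $g$, so it contains $f+g=(1,000)$. Hence the second
coordinates of the three elements of $I$ sum to zero. The same then holds for $W\setminus I$, which is therefore dependent.

Thus $\Gamma(Q)$ has a minimal relation of degree two. This does not contradict White's conjecture, which concerns only $Q=P$. It shows that
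Proposition~\ref{prop_shift} does not extend to all matroid polytopes.

\end{document}
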